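\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,tikz}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newenvironment{subproof}{\renewcommand{\qedsymbol}{$\lozenge$}\begin{proof}}{\end{proof}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bc}{\mathsf{bc}}
\tikzset{sq/.style={draw,thick,fill=gray!30}}

\begin{document}

\title{A short proof for the biclique covering number of grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Guo, Huynh and Macchia for the biclique covering number of every grid graph.
\end{abstract}

\maketitle

\section{Introduction}

The complete bipartite subgraphs of a graph $G$ are called its \emph{bicliques}, and the least number of them whose union contains $E(G)$ is the \emph{biclique covering number} $\bc(G)$. For bipartite $G$, this is the Boolean rank of the biadjacency matrix; see~\cite{Parnas} for a recent survey.

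The parameter is $\mathsf{NP}$-hard to compute~\cite{GJ}, and exact formulas are rare. They are known for complete graphs~\cite{FH} and for $K_{n,n}$ minus a perfect matching~\cite{CGP}. Answering a question of Cornaz, Guo, Huynh and Macchia~\cite{GHM} found one for grids. Write $G_{p,q}$ for the graph on $[q]\times[p]$ in which two points are adjacent when they are at distance $1$. The vertex $(x,y)$ lies in \emph{column} $x$ and \emph{row} $y$.

\begin{thm}[\cite{GHM}]\label{thm:main}
Let $1\le p\le q$ be integers. If $p$ is even and
\begin{equation}\label{eq:cond}
q-1=k(p-1)+2\ell\quad\text{for some integers } 0\le \ell<k,
\end{equation}
then $\bc(G_{p,q})=pq/2-1$. In all other cases, $\bc(G_{p,q})=\lfloor pq/2\rfloor$.
\end{thm}

The hard part is to show that a cover of size $pq/2-1$ forces~\eqref{eq:cond}. The proof in~\cite{GHM}, which is the only earlier one we know, first normalizes the cover along the boundary. It then studies configurations called fences, links, staircases, pyramids and double staircases, classifies them by counting wasted edges, and traces the cover across the grid.

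In this paper, we replace all of that by two observations. First, a grid of even height can be cut into two grids of odd height in many ways, and comparing the resulting lower bounds shows that every horizontal edge is covered exactly once. Second, this property makes the $4$-cycles of the cover group into rectangles, tilted by $45^\circ$, that reach from the bottom row to the top row. Such a rectangle is as wide as it is tall, which accounts for the term $p-1$ in~\eqref{eq:cond}. The gaps between rectangles account for the term $2\ell$.

The easy parts follow~\cite{GHM}, and we prove them again for completeness. Lemma~\ref{lem:stars}, the nested cycles in Lemma~\ref{lem:lower}(i), and the covers in Lemma~\ref{lem:construction} all come from that paper, although we verify those covers differently. Tilted rectangles can also be seen in its figures. The way we recognize rectangles in Claim~\ref{clm:closed} is folklore, familiar from bootstrap percolation.

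\section{Main result}

A \emph{square} is a $4$-cycle bounding a unit cell of the lattice $\mathbb Z^2$, and the \emph{star} at a vertex consists of all edges of $G_{p,q}$ incident with it. The grid contains no $K_{2,3}$ and all its $4$-cycles are squares, so each of its bicliques is a square or is contained in a star. Hence $\bc(G_{p,q})$ is the least size of a set of stars and squares of $G_{p,q}$ that covers every edge. We call any such set a \emph{cover}. We begin with the obvious upper bound.

\begin{lem}\label{lem:stars}
For all $1\le p\le q$, we have $\bc(G_{p,q})\le\lfloor pq/2\rfloor$.
\end{lem}

\begin{proof}
Take the stars at the vertices of a smallest colour class of the bipartite graph $G_{p,q}$.
\end{proof}

We turn to lower bounds. A set of edges is \emph{sparse} if no star or square contains more than two of them. A \emph{side edge} is an edge with both ends in column $1$ or both ends in column $q$.

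\begin{lem}\label{lem:lower}
Let $1\le p\le q$.
\begin{enumerate}
\item[(i)] If $p$ is odd, then $G_{p,q}$ has a sparse set of $pq-1$ edges that includes all edges of rows $1$ and $p$ and all side edges.
\item[(ii)] If $p$ is even and $r\in[p]$ is odd, then $G_{p,q}$ has a sparse set $S_r$ of $pq-2$ edges that includes all edges of rows $r$ and $r+1$, and all side edges except the two joining these rows.
\end{enumerate}
In particular, $\bc(G_{p,q})\ge\lfloor pq/2\rfloor$ for odd $p$, and $\bc(G_{p,q})\ge pq/2-1$ for even $p$.
\end{lem}

\begin{proof}
(i) Let the \emph{depth} of $(x,y)$ be $\min\{x,\,y,\,q+1-x,\,p+1-y\}$, and take all edges whose two ends have equal depth. The vertices of depth $(p+1)/2$ induce a path, possibly a single vertex, and those of each smaller depth induce a cycle of length at least $8$. So we have taken $pq-1$ edges, including the required ones, and at most two at each vertex. A square containing three of them would have four vertices of equal depth, but neither the path nor the cycles contain a $4$-cycle.

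(ii) The first $r$ rows and the last $p-r$ rows induce two grids of odd height at most $q$. Let $S_r$ be the union of the sets that (i) provides for them; see Figure~\ref{fig:sparse}. It has $(rq-1)+((p-r)q-1)=pq-2$ edges, including the required ones. No edge of $S_r$ joins the two grids, so it remains only to check sparseness on the squares between rows $r$ and $r+1$. These meet $S_r$ in just their two horizontal edges.

The bounds follow because covering a sparse set $S$ takes at least $\lceil |S|/2\rceil$ stars and squares.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5]
\draw[lightgray] (1,1) grid (8,6);
\draw[line width=1.6pt] (1,1)--(8,1) (1,2) rectangle (8,6) (2,3) rectangle (7,5) (3,4)--(6,4);
\begin{scope}[shift={(10,0)}]
\draw[lightgray] (1,1) grid (8,6);
\draw[line width=1.6pt] (1,1) rectangle (8,3) (2,2)--(7,2) (1,4) rectangle (8,6) (2,5)--(7,5);
\end{scope}
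\end{tikzpicture}
\caption{The sets $S_1$ and $S_3$ in $G_{6,8}$.}
\label{fig:sparse}
\end{figure}

For even $p$, condition~\eqref{eq:cond} allows us to save one biclique.

\begin{lem}\label{lem:construction}
If $p$ is even and~\eqref{eq:cond} holds, then $\bc(G_{p,q})\le pq/2-1$.
\end{lem}

\begin{proof}
Call $(x,y)$ \emph{black} if $x+y$ is even. The stars at the $pq/2$ black vertices form a cover. Starting from $(1,1)$, make $k$ \emph{runs} of $p-1$ steps each, using the step $(1,1)$ in odd-numbered runs and $(1,-1)$ in even-numbered runs. After each of the first $\ell$ runs, insert one step $(2,0)$. This visits distinct black vertices $v_0,\dots,v_n$. By~\eqref{eq:cond}, $v_n$ is in column $q$ and every $v_i$ lies on a run. For $i\in[n]$, let $B_i$ be the biclique joining $v_{i-1}$ and $v_i$ to all their common neighbours; see Figure~\ref{fig:construction}.

Let $w$ be a neighbour of $v_i$. If $w$ is to the left of $v_i$, then it is adjacent to $v_{i-1}$, and if it is to the right, then it is adjacent to $v_{i+1}$. If $w$ is above or below $v_i$, then a run through $v_i$ meets the row of $w$ in $v_{i-1}$ or $v_{i+1}$, and that vertex is adjacent to $w$. So the $n$ bicliques $B_1,\dots,B_n$ can replace the $n+1$ stars at $v_0,\dots,v_n$.
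\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65]
\draw[lightgray] (1,1) grid (12,4);
\foreach \x/\y in {1/1,2/2,3/3,6/3,7/2,8/1,9/1,10/2,11/3}
  {\draw[sq] (\x,\y) rectangle ++(1,1);}
\draw[line width=1.6pt] (4,4)--(6,4);
\foreach \x/\y in {3/1,5/1,7/1,11/1,4/2,6/2,12/2,1/3,5/3,9/3,2/4,8/4,10/4}
  {\fill (\x,\y) circle (.13);}
\foreach \x/\y in {1/1,2/2,3/3,4/4,6/4,7/3,8/2,9/1,10/2,11/3,12/4}
  {\draw[thick,fill=white] (\x,\y) circle (.13);}
\end{tikzpicture}
\caption{Covering $G_{4,12}$ with $23$ bicliques, where $k=3$ and $\ell=1$. The hollow vertices are $v_0,\dots,v_{10}$, and the solid vertices keep their stars.}
\label{fig:construction}
\end{figure}

The freedom to choose $r$ in Lemma~\ref{lem:lower} gives the one property of small covers that drives the converse.

\begin{lem}\label{lem:once}
Let $4\le p\le q$ with $p$ even. A cover of $G_{p,q}$ of size $pq/2-1$ covers each horizontal edge and each side edge exactly once.
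\end{lem}

\begin{proof}
For each odd $r\in[p]$, the cover has $|S_r|/2$ members, each containing at most two edges of $S_r$. So no edge of $S_r$ is covered twice. Every horizontal edge lies in some $S_r$, and every side edge lies in $S_1$ or $S_3$.
\end{proof}

\begin{lem}\label{lem:converse}
Let $2\le p\le q$ with $p$ even. If $G_{p,q}$ has a cover of size $pq/2-1$, then~\eqref{eq:cond} holds.
\end{lem}

\begin{proof}
For $p=2$, take $k=q-1$ and $\ell=0$. Now let $p\ge4$ and fix such a cover. A square is \emph{chosen} if it is in the cover, and a vertex is \emph{chosen} if its star is. Thus every edge of the grid has a chosen end or lies in a chosen square. Since no horizontal edge is covered twice (Lemma~\ref{lem:once}), we have three rules.
\begin{enumerate}
\item[(a)] No vertex of a chosen square is chosen.
\item[(b)] The two ends of a horizontal edge are not both chosen.
\item[(c)] Two squares sharing a horizontal edge are not both chosen.
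\end{enumerate}

Two squares \emph{touch} if they differ by a translation $(\pm1,\pm1)$. A \emph{block} is an inclusion-wise maximal set of chosen squares of the form
\begin{equation}\label{eq:block}
\{\,Q+i(1,1)+j(1,-1) : 0\le i\le s,\ 0\le j\le t\,\},
\end{equation}
where $Q$ is a square and $i,j,s,t$ are nonnegative integers. Every chosen square lies in a block. The leftmost, rightmost, top and bottom squares of~\eqref{eq:block} are $Q$, $Q+(s+t,s-t)$, $Q+(s,s)$ and $Q+(t,-t)$. So its width and its height both equal $s+t+1$. A block \emph{begins} at the first column that it meets and \emph{ends} at the last. Figure~\ref{fig:claims} illustrates the next three claims.

\begin{clm}\label{clm:closed}
A chosen square that touches a square of a block belongs to that block.
\end{clm}

\begin{subproof}
We first show that if three of the four squares sharing an edge with a square $F$ are chosen, then so is the fourth. The three include an opposite pair, so $F$ lies in the grid and, by (a), has no chosen vertex. They also include the square above or below $F$, so $F$ is not chosen, by (c). Only the fourth square can cover the remaining edge of $F$.

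Now take the block~\eqref{eq:block}, and label $Q+i(1,1)+j(1,-1)$ by $(i,j)$ for all $i,j\in\mathbb Z$. Touching becomes adjacency in $\mathbb Z^2$, and we have just shown that no $2\times2$ array of labels contains exactly three chosen squares. Suppose a chosen square outside the block touches it. Say its label is $(s+1,j)$ with $0\le j\le t$; the other three sides are handled in the same way. Applying the $2\times 2$ rule repeatedly along this side shows that all of $(s+1,0),\dots,(s+1,t)$ are chosen. This contradicts maximality.
\end{subproof}

\begin{clm}\label{clm:width}
Every block has width $p-1$.
\end{clm}

\begin{subproof}
Let $T$ be the top square of a block, and suppose that $F=T+(0,1)$ lies in the grid. By (a) and (c), neither $F$ nor its lower vertices are chosen. By Claim~\ref{clm:closed}, neither are the squares to its left and right. The vertical edges of $F$ must be covered, so both upper vertices of $F$ are chosen, contrary to (b). Hence the block reaches row $p$, and by symmetry it reaches row $1$. Its height, and so its width, is $p-1$.
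\end{subproof}

\begin{clm}\label{clm:gap}
If a block ends at column $x<q$, then some block begins at column $x$ or $x+2$.
\end{clm}

\begin{subproof}
It suffices to find a chosen square with its left edge in column $x$ or $x+2$ that no chosen square touches from the left, since such a square is leftmost in any block containing it. Let $R$ be the rightmost square of the given block, and let $F=R+(1,0)$. If $F$ is chosen, then it will do: the squares touching it from the left are $R\pm(0,1)$, which are not chosen, by (c).

Suppose $F$ is not chosen. Its left vertices are not chosen, by (a), and the squares above and below it are not chosen, by Claim~\ref{clm:closed}. The horizontal edges of $F$ must be covered, so its right vertices $u$ and $v$ are both chosen. Then $uv$ is covered twice, so it is not a side edge, by Lemma~\ref{lem:once}. Hence $F'=R+(2,0)$ lies in the grid. By (a) and (b), neither $F'$ nor its right vertices are chosen, so its right edge is covered by $R+(3,0)$. This square will do: the two squares touching it from the left contain $u$ or $v$, so they are not chosen, by (a).
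\end{subproof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\draw[lightgray] (0,0) grid (3,3);
\foreach \x/\y in {0/1,1/2,2/1} {\draw[sq] (\x,\y) rectangle ++(1,1);}
\draw[thick,dashed] (1,0) rectangle (2,1);
\node at (1.5,1.5) {$F$};
\begin{scope}[shift={(5,0)}]
\draw[lightgray] (0,0) grid (3,3);
\draw[sq] (1,0) rectangle (2,1);
\node at (1.5,.5) {$T$};
\node at (1.5,1.5) {$F$};
\fill (1,2) circle (.12) (2,2) circle (.12);
\end{scope}
\begin{scope}[shift={(10,0)}]
\draw[lightgray] (0,0) grid (4,3);
\draw[sq] (0,1) rectangle (1,2);
\draw[thick,dashed] (3,1) rectangle (4,2);
\node at (.5,1.5) {$R$};
\node at (1.5,1.5) {$F$};
\node at (2.5,1.5) {$F'$};
\fill (2,1) circle (.12) (2,2) circle (.12);
\node[above=2pt] at (2,2) {$u$};
\node[below=2pt] at (2,1) {$v$};
\end{scope}
\end{tikzpicture}
\caption{Claims~\ref{clm:closed}, \ref{clm:width} and~\ref{clm:gap}. Shaded squares are chosen; dots and dashed squares are then forced.}
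\label{fig:claims}
\end{figure}

The grid has a perfect matching with $pq/2$ edges, and a star contains only one of them. So some square is chosen, and a block exists. Starting from it, apply Claim~\ref{clm:gap} repeatedly to the right and its mirror image repeatedly to the left. We obtain a sequence of $k\ge1$ blocks that begins at column $1$ and ends at column $q$, with a gap of width $0$ or $2$ between consecutive blocks. Let $\ell\le k-1$ be the number of gaps of width $2$. By Claim~\ref{clm:width}, $q-1=k(p-1)+2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:stars} and~\ref{lem:lower}, $\bc(G_{p,q})$ equals $\lfloor pq/2\rfloor$ when $p$ is odd, and equals $pq/2-1$ or $pq/2$ when $p$ is even. In the even case, Lemmas~\ref{lem:construction} and~\ref{lem:converse} show that the smaller value occurs exactly when~\eqref{eq:cond} holds.
\end{proof}

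\end{document}
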